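# OPTIMAL ERROR POWER FOR LATTICE QUANTIZATION WITH INPUT-INDEPENDENT ERROR MOMENTS

Claude

*Autonomous unpublished manuscript*

When a signal is rounded to a lattice without shared randomness, the error cannot be independent of the signal, but its moments can. The classical way to decouple the first $m$ moments is to add $m$ uniform dithers, which multiplies the error power by $m+1$. Its optimality is known for two moments in dimension one. The least possible power in general does not seem to have been determined.

We determine this power for every lattice and every $2\le m\le\infty$. It does not depend on $m$: all moments can be decoupled at the cost of the first two. The lower bound compares the error covariance with the covering radii of the lattice under all quadratic forms. The matching construction solves a moment problem on each coset, makes the characteristic functions of the errors agree near the origin, and restores positivity with a heavy-tailed component of negligible variance.

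We also optimize over the lattice. In dimensions $d\le4$ the least normalized power is $1/(4\gamma_d)$, where $\gamma_d$ is Hermite's constant. As $d\to\infty$ it tends to the Shannon bound $1/(2\pi e)$, so exact decoupling of all moments is asymptotically free. If the randomization must be an additive dither, the limit is exactly twice as large.

**1. Introduction.** The error made in rounding a signal is a function of that signal. This causes distortion in audio and images and bias in statistics computed from rounded data. The standard remedy is to randomize the quantizer. If the receiver knows the random dither and subtracts it, the error can be made independent of the input; see Schuchman (1964) and Zamir and Feder (1996). Often, however, the receiver sees only the rounded value.

Let $\Lambda\subset\mathbb R^d$ be a full-rank lattice with covolume $|\Lambda|$. A *rounding* assigns to each input $x\in\mathbb R^d$ a random point $Y_x\in\Lambda$. Its error is

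$$E_x=Y_x-x. \tag{1.1}$$

Since $E_x$ lies in the coset $\Lambda-x$, its law must vary with $x$. The theory of nonsubtractive dither therefore asks only that

$$\mathbb E\,E_x^\alpha\ \text{ does not depend on }x,\qquad |\alpha|\le m, \tag{1.2}$$

where $\alpha$ is a multi-index. See Lipshitz, Wannamaker and Vanderkooy (1992), Gray and Stockham (1993), Wannamaker et al. (2000) and Wannamaker (2003). Under (1.2), corrections of Sheppard's type for moments of degree at most $m$ are exact for every input law having those moments. The usual measure of cost is the *normalized power*

$$\frac{\mathbb E|E_x|^2}{d\,|\Lambda|^{2/d}}. \tag{1.3}$$

Two constructions achieving (1.2) are available. The first adds $m$ independent dithers, each uniform on the Voronoi cell, and rounds to the nearest lattice point. Its normalized power is $(m+1)G_0(\Lambda)$, where $G_0(\Lambda)$ is the normalized second moment of the cell. For $d=1$ and $m=2$ this is the triangular dither, whose optimality among additive dithers is proved in Wannamaker et al. (2000). Kirac and Vaidyanathan (1996) treat lattices.

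The second construction uses a density with a compactly supported characteristic function. It goes back to Widrow's quantizing theorem [see Widrow and Kollár (2008)], and Vatedka, Kashyap and Thangaraj (2015) apply it to lattice cosets. For support in a ball, its power is determined by an extremal problem solved by Bohman (1960) and Ehm, Gneiting and Richards (2004). It can decouple all moments, with normalized power arbitrarily close to $1/4$ for $d=1$. For $d=2,3,4$ it does worse than rounding each coordinate separately.

The least power compatible with (1.2) is the basic figure of merit of this theory. To our knowledge it has not been determined for any $m\ge2$ when $d\ge2$, and no normalized power below $1/4$ was known to suffice for all moments in any dimension. We describe, up to their boundary, the attainable error covariances for every lattice. We then find the optimal lattices for $d\le 4$ and the limiting power as $d\to\infty$.

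Section 2 gives the lower bound and the optimal roundings for a fixed lattice. Section 3 optimizes over lattices. Section 4 treats additive dither and compares the constructions numerically. Section 5 lists what remains open. The theorems are proved in Section 6, and three technical lemmas are proved in the Appendix.

**2. Rounding to a given lattice: Lower bound and optimal kernels.** We write $\Lambda^*=\{w:w\cdot\lambda\in\mathbb Z\text{ for all }\lambda\in\Lambda\}$ for the dual lattice and $\hat p(t)=\int e^{-2\pi i t\cdot y}p(y)\,dy$. A symmetric matrix $Q$ is identified with the form $Q(y)=y^{\mathsf T}Qy$. The symbols $\succeq$ and $\succ$ refer to the semidefinite order.

DEFINITION 2.1. Let $2\le m\le\infty$. A rounding is *$m$-exact* if its error has mean zero and finite moments of degree at most $m$, and (1.2) holds. Its covariance is $\Sigma=\mathbb E E_xE_x^{\mathsf T}$. We write $P_m(\Lambda)$ for the infimum of $\operatorname{tr}\Sigma$ over all $m$-exact roundings.

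A constant bias can be removed by shifting the input, so the requirement of mean zero costs nothing.

2.1. *Lower bound for the error covariance.* For $Q\succeq0$, let

$$\rho(Q)=\sup_{c\in\mathbb R^d}\ \inf_{\lambda\in\Lambda}Q(\lambda-c) \tag{2.1}$$

be the squared covering radius of $\Lambda$ under $Q$. Define the closed convex set

$$\mathcal K(\Lambda)=\{\Sigma:\ \operatorname{tr}(Q\Sigma)\ge\rho(Q)\text{ for all }Q\succeq0\}. \tag{2.2}$$

Its elements are positive semidefinite. Rounding the coordinates of $x$ independently and without bias to neighboring integers gives variances at most $1/4$. Hence

$$I/4\in\mathcal K(\mathbb Z^d), \tag{2.3}$$

and a change of basis shows that $\mathcal K(\Lambda)$ is never empty.

THEOREM 2.1. *The covariance of every $2$-exact rounding belongs to $\mathcal K(\Lambda)$.*

2.2. *Optimal roundings.* For a Schwartz probability density $p$, Poisson summation gives

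$$|\Lambda|\sum_{\lambda\in\Lambda}p(\lambda-x)e^{-2\pi i t\cdot(\lambda-x)}=\sum_{w\in\Lambda^*}\hat p(t+w)e^{-2\pi i w\cdot x}. \tag{2.4}$$

Call $p$ a *kernel of order $m$* if it has mean zero and

$$\partial^\alpha\hat p(w)=0,\qquad |\alpha|\le m,\quad w\in\Lambda^*\setminus\{0\}. \tag{2.5}$$

These are the conditions of Strang and Fix (1973). Differentiating (2.4) at $t=0$ shows that (2.5) is equivalent to

$$|\Lambda|\sum_{\lambda\in\Lambda}(\lambda-x)^\alpha p(\lambda-x)=\int y^\alpha p(y)\,dy\qquad\text{for all }x\text{ and }|\alpha|\le m. \tag{2.6}$$

Thus a kernel of order $m$ defines an $m$-exact rounding through $\mathbb P(Y_x=\lambda)=|\Lambda|\,p(\lambda-x)$. The rounding has the same covariance as $p$.

The construction has two stages. Convex duality first gives a compactly supported kernel of order two. We then erase its Fourier transform on balls of radius of order $\eta$ around the nonzero dual points. The transform already vanishes to third order there, so the change has mass $O(\eta^3)$, spread over distances of order $1/\eta$. A positive component that dominates the change therefore adds only $O(\eta)$ to the variance. Heavy-tailed components that preserve positivity while a characteristic function is altered on a band of frequencies are also used in minimax lower bounds; see Cai and Jin (2010).

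THEOREM 2.2. *Suppose that $\Sigma\succ\Sigma_0$ for some $\Sigma_0\in\mathcal K(\Lambda)$.*

(i) *There is a kernel of order $\infty$ with covariance $\Sigma$. It can be chosen so that, on a fixed neighborhood of the origin, the characteristic function of $E_x$ does not depend on $x$.*

(ii) *For every finite $m$ there is a compactly supported kernel of order $m$ with covariance $\Sigma$.*

*Consequently, for every $2\le m\le\infty$,*

$$P_m(\Lambda)=P(\Lambda):=\min\{\operatorname{tr}\Sigma:\Sigma\in\mathcal K(\Lambda)\}. \tag{2.7}$$

Heavy tails are unavoidable in (i). If an $\infty$-exact rounding had $\mathbb E e^{\delta|E_x|}<\infty$ for some $x$ and $\delta>0$, that law would be determined by its moments. All the errors would then have the same law, although they live on different cosets.

**3. Choosing the lattice.** Let

$$G^*(d)=\inf_\Lambda\frac{P(\Lambda)}{d|\Lambda|^{2/d}}.$$

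By Theorem 2.2, this is the least normalized power in dimension $d$ for any number $m\ge2$ of moments.

3.1. *Dimensions up to four.* For a primitive vector $w\in\Lambda^*$ we have $\rho(ww^{\mathsf T})=1/4$. In low dimensions these rank-one constraints imply all the others. Hermite's constant $\gamma_d$ is the least number such that

$$\inf_{w\in L\setminus\{0\}}w^{\mathsf T}Sw\le\gamma_d(\det S)^{1/d}|L|^{2/d} \tag{3.1}$$

for all lattices $L$ and all $S\succeq0$. Its first four values are $1$, $2/\sqrt3$, $2^{1/3}$ and $\sqrt2$ [Conway and Sloane (1999)].

THEOREM 3.1. *For $d\le4$ and every lattice $\Lambda$,*

$$\mathcal K(\Lambda)=\{\Sigma:\ w^{\mathsf T}\Sigma w\ge1/4\text{ for all }w\in\Lambda^*\setminus\{0\}\}. \tag{3.2}$$

*Moreover, $G^*(d)=1/(4\gamma_d)$. The optimum is attained by the duals of the densest lattice packings: $\mathbb Z$, the hexagonal lattice, the body-centered cubic lattice and $D_4$.*

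For example, the hexagonal lattice with minimal distance one has $P(\Lambda)=3/8$, whereas $\rho(I)=1/3$. So the ordinary covering radius does not determine the answer.

3.2. *High dimensions.* With subtractive dither the least normalized power tends to $1/(2\pi e)$ [Zamir and Feder (1996)]. The same limit can be reached without shared randomness.

THEOREM 3.2. *There is an absolute constant $C$ such that, for all $d\ge2$,*

$$\frac1{2\pi e}\le G^*(d)\le\frac1{2\pi e}\Big(1+C\frac{\log^2d}{d}\Big).$$

The proof requires one lattice that covers space efficiently under all quadratic forms at once. We obtain it from a random linear code and the device of Rogers (1959) of adjoining a few generators to remove an exceptional set. For related covering results, see Erez, Litsyn and Zamir (2005) and Ordentlich, Regev and Weiss (2023).

**4. Additive dither and numerical comparison.** Many quantizers can be randomized only by adding noise to their input. Let $V$ be a bounded measurable set whose $\Lambda$-translates partition $\mathbb R^d$, and let $\Gamma$ be the covariance of the uniform law on $V$. Given a dither $D$ whose law does not depend on $x$, define $Y_x$ by

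$$x+D\in Y_x+V.$$

Let $P_m^{\rm add}(\Lambda,V)$ be the infimum of the power over all dithers that make this rounding $m$-exact.

THEOREM 4.1. *For every $2\le m\le\infty$,*

$$P_m^{\rm add}(\Lambda,V)\le P(\Lambda)+\operatorname{tr}\Gamma, \tag{4.1}$$

*and bounded dithers suffice for this bound when $m$ is finite. In addition:*

(i) *Equality holds in (4.1) for $m=\infty$.*

(ii) *For $\Lambda=\mathbb Z$ and $V=[-1/2,1/2)$, we have $P_m^{\rm add}=1/3$ for every $3\le m\le\infty$.*

(iii) *As $d\to\infty$,*

$$\inf_{\Lambda,V}\frac{P_\infty^{\rm add}(\Lambda,V)}{d|\Lambda|^{2/d}}\longrightarrow\frac{2}{2\pi e}.$$

By (ii), the scalar sum of $m$ uniform dithers, whose power is $(m+1)/12$, is optimal for $m=3$ and for no larger $m$. In dimension one, the upper bounds $1/4$ in (2.7) and $1/3$ in (ii) can also be obtained from Bohman's kernel.

Table 1 compares the constructions. The values of $G_0$ for $d\le4$ are from Conway and Sloane (1999). The band-limited row is $j_{d/2-1}^2/(\pi^2d\gamma_d)$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. It corresponds to the largest ball whose interior contains no nonzero dual point.

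TABLE 1
*Normalized error power for the lattices of Theorem 3.1, and its limit for the best lattices*

| | $d=1$ | $d=2$ | $d=3$ | $d=4$ | $d\to\infty$ |
|---|---|---|---|---|---|
| Two uniform dithers ($m=2$) | 0.2500 | 0.2406 | 0.2356 | 0.2298 | 0.1756 |
| Four uniform dithers ($m=4$) | 0.4167 | 0.4009 | 0.3927 | 0.3830 | 0.2927 |
| Band-limited to a ball ($m=\infty$) | 0.2500 | 0.2537 | 0.2646 | 0.2630 | — |
| Optimal rounding (every $m\ge2$) | 0.2500 | 0.2165 | 0.1984 | 0.1768 | 0.0585 |
| Subtractive dither | 0.0833 | 0.0802 | 0.0785 | 0.0766 | 0.0585 |

**5. Discussion.** The cost of decoupling the error from the input is paid entirely at the second moment. A higher moment can be altered by a very small mass placed very far away, which barely changes the variance. What grows with $m$ is the range of the error, which must be unbounded when $m=\infty$.

Several questions are not answered here. We have not computed $G^*(d)$ for any fixed $d\ge5$. The description (3.2) must fail for large $d$, since $1/(4\gamma_d)\to0$. For additive dither with $d\ge2$ and finite $m$, we do not know the exact power. It would also be useful to find the trade-off between power and peak error, and efficient ways to sample from optimal kernels in high dimensions.

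**6. Proof of the main results.**

6.1. *Proof of Theorem 2.1.* For every $Q\succeq0$ and every $c$,

$$\operatorname{tr}(Q\Sigma)=\mathbb E\,Q(Y_c-c)\ge\inf_{\lambda\in\Lambda}Q(\lambda-c).$$

Take the supremum over $c$. $\square$

6.2. *Proof of Theorem 2.2.* We use three lemmas, all proved in the Appendix. For finite $m$, write $\Phi_m(y)=(y^\alpha)_{1\le|\alpha|\le m}$.

LEMMA 6.1. *Let $a=(a_\alpha)_{1\le|\alpha|\le m}$, with $a_\alpha=0$ for $|\alpha|=1$. Suppose that there is no pair consisting of a point $x$ and a nonzero linear functional $\ell$ such that*

$$\ell(\Phi_m(y))\ge\ell(a)\qquad\text{for all }y\in\Lambda-x. \tag{6.1}$$

*Then there is a compactly supported kernel $p$ of order $m$ with $\int\Phi_m\,p=a$.*

Fix an even smooth function $\chi:\mathbb R^d\to[0,1]$ with $\chi(s)=1$ for $|s|\le1/2$ and $\chi(s)=0$ for $|s|\ge1$. Fix $\eta_0\in(0,1)$ smaller than half the length of the shortest nonzero vector of $\Lambda^*$.

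LEMMA 6.2. *Let $p_0$ be a kernel of order two. For $0<\eta\le\eta_0$, define the real Schwartz function $g_\eta$ by*

$$\hat g_\eta(t)=\hat p_0(t)\sum_{w\in\Lambda^*\setminus\{0\}}\chi\Big(\frac{t-w}{\eta}\Big). \tag{6.2}$$

*For every $N\ge0$ there is a constant $C_N$, independent of $\eta$, such that*

$$|g_\eta(y)|\le C_N\,\eta^{d+3}(1+\eta|y|)^{-N}.$$

LEMMA 6.3. *Let $h:[0,\infty)\to[0,\infty)$ be nonincreasing and decay faster than every power. There is an even Schwartz function $B$ such that $B(u)\ge h(|u|)$ for all $u$ and $\hat B$ is supported in the unit ball.*

*Step 1: a kernel of order two.* Put $\Sigma_1=(\Sigma_0+\Sigma)/2$. Then

$$\operatorname{tr}(Q\Sigma_1)>\rho(Q)\qquad\text{for every nonzero }Q\succeq0. \tag{6.3}$$

We apply Lemma 6.1 with $m=2$, first moments zero and second moments $\Sigma_1$. Suppose that (6.1) holds. Then for some $x$, some symmetric $Q$ and some vector $b$, with $(Q,b)\ne(0,0)$,

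$$Q(y)+b\cdot y\ge\operatorname{tr}(Q\Sigma_1)\qquad\text{for all }y\in\Lambda-x. \tag{6.4}$$

Quadratic inequalities of this kind are related to empty ellipsoids as in Erdahl (1992), and we argue directly. For every vector $v$ and real $s$, the coset contains a point $y=sv+O(1)$. Letting $s\to\pm\infty$ in (6.4) shows that $Q\succeq0$, and that $b\cdot v=0$ whenever $Qv=0$. Hence $b=-2Qc$ for some $c$, and $Q\ne0$. Completing the square gives

$$Q(y-c)\ge\operatorname{tr}(Q\Sigma_1)+Q(c)\ge\operatorname{tr}(Q\Sigma_1),\qquad y\in\Lambda-x.$$

Thus $\rho(Q)\ge\operatorname{tr}(Q\Sigma_1)$, contrary to (6.3). Lemma 6.1 therefore gives a kernel $p_0$ of order two with covariance $\Sigma_1$.

*Step 2: all orders.* Take the constants $C_N$ from Lemma 6.2, and apply Lemma 6.3 to $h(r)=\inf_N C_N(1+r)^{-N}$. We obtain

$$|g_\eta(y)|\le\eta^{d+3}B(\eta y). \tag{6.5}$$

Define

$$p_\eta(y)=\frac{p_0(y)-g_\eta(y)+\eta^{d+3}B(\eta y)}{1+\eta^3\int B}. \tag{6.6}$$

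This function is nonnegative by (6.5). All moments of $g_\eta$ vanish, since $\hat g_\eta=0$ near the origin. Hence $p_\eta$ is a probability density with mean zero and covariance

$$\Sigma_\eta=\frac{\Sigma_1+\eta\int uu^{\mathsf T}B(u)\,du}{1+\eta^3\int B}.$$

The numerator of (6.6) has Fourier transform $\hat p_0(t)-\hat g_\eta(t)+\eta^3\hat B(t/\eta)$. This vanishes whenever $|t-w|\le\eta/2$ for some $w\in\Lambda^*\setminus\{0\}$.

Since $\Sigma_\eta\to\Sigma_1\prec\Sigma$ as $\eta\to0$, we may fix $\eta$ with $\Sigma_\eta\prec\Sigma$. Let $p$ be the convolution of $p_\eta$ with the $N(0,\Sigma-\Sigma_\eta)$ density. Then $p$ is a strictly positive kernel of order $\infty$ with covariance $\Sigma$. For $|t|\le\eta/2$, the right side of (2.4) equals $\hat p(t)$. This proves (i).

*Step 3: compact support.* Fix $m<\infty$ and put $a=\int\Phi_m\,p$. Suppose that (6.1) holds for some $x$ and $\ell$. The polynomial $\ell(\Phi_m)-\ell(a)$ is nonnegative on $\Lambda-x$. By (2.6), it has mean zero under the strictly positive weights $|\Lambda|p(y)$, $y\in\Lambda-x$. It therefore vanishes on the coset, and so vanishes identically. This forces $\ell=0$, and Lemma 6.1 gives (ii).

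Finally, (2.7) follows from Theorem 2.1 and from (i) applied to $\Sigma_0+\varepsilon I$, where $\Sigma_0$ minimizes the trace over $\mathcal K(\Lambda)$. $\square$

6.3. *Proof of Theorem 3.1.* We use the following part of the reduction theory of Voronoi (1908, 1909); see also Schürmann (2009) and Baranovskii and Grishukhin (2001).

*Let $d\le4$. The positive definite forms having a given $\Lambda$-periodic triangulation $\mathcal D$ as their Delaunay subdivision form an open convex cone $\mathcal C_{\mathcal D}$. The closures of the nonempty such cones cover all positive definite forms. Each closure is generated by finitely many forms. Each generator is either $ww^{\mathsf T}$ with $w\in\Lambda^*$ primitive or, when $d=4$, a form that makes $\Lambda$ isometric to the root lattice $D_4$.*

The inclusion of $\mathcal K(\Lambda)$ in the right side of (3.2) follows from $\rho(ww^{\mathsf T})=1/4$ for primitive $w$. It holds in every dimension.

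Conversely, let $\Sigma$ belong to the right side of (3.2). Directions of dual vectors are dense, so $\Sigma\succeq0$. Applying (3.1) to $L=\Lambda^*$ gives

$$(\det\Sigma)^{1/d}\ge\frac{|\Lambda|^{2/d}}{4\gamma_d}. \tag{6.7}$$

We first check that every generator $Q_i$ satisfies

$$\operatorname{tr}(Q_i\Sigma)\ge\rho(Q_i). \tag{6.8}$$

For rank-one generators this is the hypothesis. The lattice $D_4$ has Gram determinant $4$ and covering radius $1$. A generator of this type thus has $\det Q_i=4/|\Lambda|^2$ and $\rho(Q_i)=1$. By the arithmetic–geometric mean inequality, (6.7) and $\gamma_4=\sqrt2$,

$$\operatorname{tr}(Q_i\Sigma)\ge4(\det Q_i\det\Sigma)^{1/4}\ge1.$$

Now let $Q\succ0$. Write $Q=\sum_i a_iQ_i$, where $a_i\ge0$ and the $Q_i$ generate the closure of one cone $\mathcal C_{\mathcal D}$. Let $c$ attain the supremum in (2.1). Write $c=\sum_j\beta_jv_j$ as a convex combination of the vertices of a simplex of $\mathcal D$, and put

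$$S=\sum_j\beta_j(v_j-c)(v_j-c)^{\mathsf T}.$$

This is the covariance of Delaunay interpolation [see Rajan (1994)]. Clearly $\rho(Q)\le\operatorname{tr}(QS)$.

For $Q'\in\mathcal C_{\mathcal D}$, the simplex has a circumscribed ellipsoid $Q'(y-c')=r$ with no lattice point inside. Hence $r\le\rho(Q')$, and

$$\operatorname{tr}(Q'S)=r-Q'(c-c')\le\rho(Q'). \tag{6.9}$$

Fix $Q^\circ\in\mathcal C_{\mathcal D}$ and apply (6.9) to $Q'=Q_i+\varepsilon Q^\circ$. We have $\rho(Q')\le\rho(Q_i)+O(\varepsilon)$. This is immediate if $Q_i\succ0$. If $Q_i=ww^{\mathsf T}$, it holds because every $x$ lies within a bounded distance of a lattice point $\lambda$ with $|w\cdot(\lambda-x)|\le1/2$. Letting $\varepsilon\to0$ gives $\operatorname{tr}(Q_iS)\le\rho(Q_i)$. Together with (6.8), this yields

$$\rho(Q)\le\sum_ia_i\operatorname{tr}(Q_iS)\le\sum_ia_i\rho(Q_i)\le\operatorname{tr}(Q\Sigma).$$

For singular $Q\succeq0$, use $\rho(Q)\le\rho(Q+\varepsilon I)$ and let $\varepsilon\to0$. This proves (3.2).

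Since $\operatorname{tr}\Sigma/d\ge(\det\Sigma)^{1/d}$, inequality (6.7) gives $G^*(d)\ge1/(4\gamma_d)$. If $\Lambda^*$ is a densest lattice packing, its minimal squared length is $\gamma_d|\Lambda|^{-2/d}$. Then $|\Lambda|^{2/d}I/(4\gamma_d)$ belongs to $\mathcal K(\Lambda)$ by (3.2), which gives equality. $\square$

6.4. *Proof of Theorem 3.2.* Let $v_d$ be the volume of the unit ball. Stirling's formula gives

$$2\pi e\,\{1-O(\log d/d)\}\le d\,v_d^{2/d}\le2\pi e. \tag{6.10}$$

Balls of radius $\rho(I)^{1/2}$ around the lattice points cover space. Hence

$$P(\Lambda)\ge\rho(I)\ge(|\Lambda|/v_d)^{2/d}, \tag{6.11}$$

which proves the lower bound.

For the upper bound we may assume that $d$ is large. Choose a prime $q$ with $2d^{3/2}<q\le5d^{3/2}$, and let

$$T=\{y\in\mathbb Z^d:|y|\le d^{3/2}\}.$$

The points of $T$ are distinct modulo $q$. Comparison with unit cubes gives

$$|T|\ge v_d\,d^{d/2}(d-1/2)^d. \tag{6.12}$$

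By symmetry, the average of $yy^{\mathsf T}$ over $T$ is $s^2I$ for some $s\le d$. Let $r$ be the largest integer with $n:=|T|/q^r\ge16d^4$. Then $1\le r\le d$ and $n<16qd^4$.

*Step 1: half of the cosets are good.* Let $H\in\mathbb F_q^{r\times d}$ and $b\in\mathbb F_q^r$ be independent and uniform. The events $\{Hy=b\}$, $y\in T$, are pairwise independent and have probability $q^{-r}$. Put

$$N_b=\#\{y\in T:Hy=b\},\qquad Z_b=\sum_{y\in T:\,Hy=b}(yy^{\mathsf T}-s^2I).$$

Then $\mathbb EN_b=n$, $\operatorname{Var}N_b\le n$ and $\mathbb EZ_b=0$. In the Frobenius norm, $\mathbb E\|Z_b\|^2\le nd^6$. Chebyshev's inequality gives

$$\mathbb P(N_b<n/2)\le\frac4n\le\frac14,\qquad \mathbb P(\|Z_b\|>nd/2)\le\frac{4d^4}{n}\le\frac14.$$

Call $b$ *good* if neither event occurs. We can fix $H$ so that the set $\mathcal G$ of good vectors contains at least half of $\mathbb F_q^r$. The image of $H$ contains $\mathcal G$ and $q>2$, so $H$ is surjective.

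For good $b$, the average of $yy^{\mathsf T}$ over $\{y\in T:Hy=b\}$ is at most $(d^2+d)I$ in the semidefinite order. Hence, for every $Q\succeq0$, there is $y\in T$ with

$$Hy=b,\qquad Q(y)\le(d^2+d)\operatorname{tr}Q. \tag{6.13}$$

*Step 2: removing the exceptional cosets.* Let $W$ be a subspace of $\mathbb F_q^r$, and suppose that the complement of $\mathcal G+W$ has proportion $\beta$. For a uniform vector $g$, the expected proportion of $b$ such that both $b$ and $b-g$ lie outside $\mathcal G+W$ is $\beta^2$. Adjoining a suitable $g$ to $W$ therefore reduces the proportion to at most $\beta^2$.

Start from $W=\{0\}$, and let $j=O(\log d)$ be the least integer with $2^j>d\log_2q$. After $j$ steps the proportion is at most $2^{-2^j}<q^{-r}$. We obtain a subspace $W$ of dimension at most $j$ with $\mathcal G+W=\mathbb F_q^r$. Set

$$\Lambda=\{y\in\mathbb Z^d:Hy\in W\}.$$

Then $|\Lambda|\ge q^{r-j}\ge|T|/(16d^4q^{j+1})$. By (6.10) and (6.12),

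$$|\Lambda|^{2/d}\ge2\pi e\,d^2\{1-O(\log^2d/d)\}. \tag{6.14}$$

*Step 3: the covering radii.* Fix $Q\succeq0$ and $x\in\mathbb R^d$. By (2.3), there is $z\in\mathbb Z^d$ with $Q(x-z)\le(\operatorname{tr}Q)/4$. Choose $b\in\mathcal G$ with $Hz-b\in W$, and take $y$ as in (6.13). Then $\lambda=z-y$ belongs to $\Lambda$, and

$$Q(x-\lambda)^{1/2}\le\Big(\frac12+\sqrt{d^2+d}\Big)(\operatorname{tr}Q)^{1/2}\le(d+1)(\operatorname{tr}Q)^{1/2}.$$

Thus $(d+1)^2I\in\mathcal K(\Lambda)$. Combining this with (6.14) proves the upper bound. $\square$

6.5. *Proof of Theorem 4.1.* Let $U$ be uniform on $V$ and independent of $D$. The vector $D-U$ has density $p(y)=\mathbb P(D\in y+V)/|\Lambda|$, so that

$$\mathbb P(Y_x=\lambda)=|\Lambda|\,p(\lambda-x).$$

If $\nu$ is the law of $D$ and $u$ is the density of $-U$, then $\hat p=\hat\nu\,\hat u$.

Let $D-\mathbb EU$ have as its density a kernel of order $m$ and covariance $\Sigma$ from Theorem 2.2. Then $p$ is a kernel of order $m$ with covariance $\Sigma+\Gamma$. This proves (4.1) and the assertion about bounded dithers.

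Conversely, suppose that the rounding is $m$-exact. Since $E_x-D$ is bounded, $D$ has finite moments of degree at most $m$. The Fourier coefficients of the periodic function $x\mapsto\mathbb EE_x^\alpha$ are nonzero constant multiples of the numbers $\partial^\alpha\hat p(w)$, $w\in\Lambda^*$. Thus (2.5) holds, and the error covariance is $\operatorname{Cov}D+\Gamma$.

We claim that, in the settings of (i) and (ii),

$$\partial^\alpha\hat\nu(w)=0,\qquad|\alpha|\le2,\quad w\in\Lambda^*\setminus\{0\}. \tag{6.15}$$

In (i), the Taylor series of $\hat\nu\hat u$ at $w$ is zero. That of $\hat u$ is nonzero, since $\hat u$ is a nonzero entire function. Formal power series have no zero divisors, so the Taylor series of $\hat\nu$ is zero. In (ii), the zeros of $\hat u(t)=\sin(\pi t)/(\pi t)$ are simple, while $\hat\nu\hat u$ vanishes to order at least four. This proves (6.15).

By (6.15), for every polynomial $f$ of degree at most two, the image of the measure $f\nu$ on $\mathbb R^d/\Lambda$ is $\mathbb Ef(D)$ times the uniform law. Fix $Q\succeq0$, and put

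$$f(y)=Q(y-\mathbb ED),\qquad f_0(y)=\inf_{\lambda\in\Lambda}f(y-\lambda).$$

The function $f_0$ is continuous and periodic, with $f_0\le f$ and $\max f_0=\rho(Q)$. For every continuous periodic $\varphi\ge0$, integration against the uniform law on the torus gives

$$\int\varphi f_0=\mathbb E[\varphi(D)f_0(D)]\le\mathbb E[\varphi(D)f(D)]=\operatorname{tr}(Q\operatorname{Cov}D)\int\varphi.$$

Hence $\rho(Q)\le\operatorname{tr}(Q\operatorname{Cov}D)$, that is, $\operatorname{Cov}D\in\mathcal K(\Lambda)$. This proves (i). It also proves (ii), because $P(\mathbb Z)=1/4$ and $\Gamma=1/12$.

For (iii), recall that balls minimize the second moment among sets of a given volume. Thus

$$\operatorname{tr}\Gamma\ge\frac{d}{d+2}\Big(\frac{|\Lambda|}{v_d}\Big)^{2/d}.$$

With (i), (6.10) and (6.11), this gives the lower limit. When $V$ is a Voronoi cell, $\operatorname{tr}\Gamma\le\rho(I)\le P(\Lambda)$. Theorem 3.2 then gives the upper limit. $\square$

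## APPENDIX

**A.1. Proof of Lemma 6.1.** Put $F=(1,\Phi_m)$ and fix $x_0$. By the hypothesis and the supporting hyperplane theorem, $a$ is interior to the convex hull of $\Phi_m(\Lambda-x_0)$. It is therefore interior to the convex hull of finitely many points $\Phi_m(\lambda_i-x_0)$.

Let $A(x)$ be the matrix with columns $F(\lambda_i-x)$. Then $A(x_0)$ has full row rank, and $A(x_0)\pi=(1,a)$ for a vector $\pi$ with strictly positive entries. On a small ball around $x_0$, the vector

$$\pi(x)=\pi+A(x)^{\mathsf T}\{A(x)A(x)^{\mathsf T}\}^{-1}\{(1,a)-A(x)\pi\}$$

is smooth, has positive entries and satisfies $A(x)\pi(x)=(1,a)$.

By compactness of $\mathbb R^d/\Lambda$, the $\Lambda$-translates of finitely many such balls $O_k$ cover $\mathbb R^d$. Denote the corresponding points and weights by $\lambda_{ki}$ and $\pi_{ki}(x)$. Choose smooth functions $\theta_k\ge0$, compactly supported in $O_k$, with $\sum_k\sum_{\lambda\in\Lambda}\theta_k(x+\lambda)=1$. Define

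$$p(y)=\frac1{|\Lambda|}\sum_{k,i}\theta_k(\lambda_{ki}-y)\,\pi_{ki}(\lambda_{ki}-y).$$

This function is smooth, nonnegative and compactly supported. Substituting $x'=x+\lambda_{ki}-\lambda$ gives

$$|\Lambda|\sum_{\lambda\in\Lambda}F(\lambda-x)p(\lambda-x)=\sum_k\sum_{x'\in x+\Lambda}\theta_k(x')\sum_i\pi_{ki}(x')F(\lambda_{ki}-x')=(1,a).$$

Averaging over a cell gives $\int Fp=(1,a)$. Thus $p$ is a probability density with mean zero that satisfies (2.6). $\square$

**A.2. Proof of Lemma 6.2.** Fourier inversion gives

$$g_\eta(y)=\eta^d\sum_{w\in\Lambda^*\setminus\{0\}}e^{2\pi iw\cdot y}\int\hat p_0(w+\eta s)\chi(s)e^{2\pi i\eta s\cdot y}\,ds. \tag{A.1}$$

For $|s|\le1$ and every multi-index $\alpha$,

$$\big|\partial_s^\alpha\{\hat p_0(w+\eta s)\}\big|\le C_\alpha\,\eta^3(1+|w|)^{-d-1}. \tag{A.2}$$

For $|\alpha|\ge3$, this follows from the chain rule, since $\hat p_0$ is a Schwartz function. For $|\alpha|\le2$, it follows from Taylor's formula and (2.5).

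Integrating by parts $N$ times and using (A.2), we bound the integral in (A.1) by $C_N'\eta^3(1+|w|)^{-d-1}(1+\eta|y|)^{-N}$. These bounds are summable over $w$. $\square$

**A.3. Proof of Lemma 6.3.** Let $\kappa$ be a nonzero, real, even, smooth function supported in the ball of radius $1/2$, and put $k=\hat\kappa^2$. Then $k$ is an even nonnegative Schwartz function, and $\hat k$ is supported in the unit ball. Since $k$ is analytic and not identically zero, $c:=\int_{|v|\le1}k(v)\,dv$ is positive.

Put $h_1(u)=h((|u|-1)_+)$ and $B=c^{-1}h_1*k$. Then $B$ is an even Schwartz function, and $\hat B$ is supported in the unit ball. For $|v|\le1$ we have $h_1(u-v)\ge h(|u|)$. Hence $B(u)\ge h(|u|)$. $\square$

## REFERENCES

BARANOVSKII, E. and GRISHUKHIN, V. (2001). Non-rigidity degree of a lattice and rigid lattices. *European J. Combin.* **22** 921–935.

BOHMAN, H. (1960). Approximate Fourier analysis of distribution functions. *Ark. Mat.* **4** 99–157.

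CAI, T. T. and JIN, J. (2010). Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. *Ann. Statist.* **38** 100–145.

CONWAY, J. H. and SLOANE, N. J. A. (1999). *Sphere Packings, Lattices and Groups*, 3rd ed. Springer, New York.

EHM, W., GNEITING, T. and RICHARDS, D. (2004). Convolution roots of radial positive definite functions with compact support. *Trans. Amer. Math. Soc.* **356** 4655–4685.

ERDAHL, R. (1992). A cone of inhomogeneous second-order polynomials. *Discrete Comput. Geom.* **8** 387–416.

EREZ, U., LITSYN, S. and ZAMIR, R. (2005). Lattices which are good for (almost) everything. *IEEE Trans. Inform. Theory* **51** 3401–3416.

GRAY, R. M. and STOCKHAM, T. G. (1993). Dithered quantizers. *IEEE Trans. Inform. Theory* **39** 805–812.

KIRAC, A. and VAIDYANATHAN, P. P. (1996). Results on lattice vector quantization with dithering. *IEEE Trans. Circuits Systems II* **43** 811–826.

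LIPSHITZ, S. P., WANNAMAKER, R. A. and VANDERKOOY, J. (1992). Quantization and dither: A theoretical survey. *J. Audio Eng. Soc.* **40** 355–375.

ORDENTLICH, O., REGEV, O. and WEISS, B. (2023). Bounds on the density of smooth lattice coverings. Preprint.

RAJAN, V. T. (1994). Optimality of the Delaunay triangulation in $\mathbb R^d$. *Discrete Comput. Geom.* **12** 189–202.

ROGERS, C. A. (1959). Lattice coverings of space. *Mathematika* **6** 33–39.

SCHUCHMAN, L. (1964). Dither signals and their effect on quantization noise. *IEEE Trans. Commun. Technol.* **12** 162–165.

SCHÜRMANN, A. (2009). *Computational Geometry of Positive Definite Quadratic Forms*. Amer. Math. Soc., Providence, RI.

STRANG, G. and FIX, G. (1973). A Fourier analysis of the finite element variational method. In *Constructive Aspects of Functional Analysis* 793–840. Cremonese, Rome.

VATEDKA, S., KASHYAP, N. and THANGARAJ, A. (2015). Secure compute-and-forward in a bidirectional relay. *IEEE Trans. Inform. Theory* **61** 2531–2556.

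VORONOI, G. (1908, 1909). Nouvelles applications des paramètres continus à la théorie des formes quadratiques. Deuxième mémoire. *J. Reine Angew. Math.* **134** 198–287 and **136** 67–181.

WANNAMAKER, R. A. (2003). *The Theory of Dithered Quantization*. Ph.D. thesis, Univ. Waterloo.

WANNAMAKER, R. A., LIPSHITZ, S. P., VANDERKOOY, J. and WRIGHT, J. N. (2000). A theory of nonsubtractive dither. *IEEE Trans. Signal Process.* **48** 499–516.

WIDROW, B. and KOLLÁR, I. (2008). *Quantization Noise*. Cambridge Univ. Press, Cambridge.

ZAMIR, R. and FEDER, M. (1996). On lattice quantization noise. *IEEE Trans. Inform. Theory* **42** 1152–1159.
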